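# Short proofs of weakly compact approximation in James-type spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Odell and Tylli proved that the quasi-reflexive James-type spaces $J(h_j)$, and the dual of James' space $J$, have the weakly compact approximation property (W.A.P.), while James' tree space $JT$ does not. We give short proofs of these results from the definitions of the norms. The positive results need only Mazur's theorem, the description of the bidual, and one elementary inequality. The same argument shows that every dual $J(h_j)^*$ has the W.A.P. and that every $J(h_j)$ has the inner W.A.P. For $JT$ we exhibit a single weakly compact set, consisting of $0$ and unit vectors, on which no weakly compact operator approximates the identity.*

## 1. Introduction.

Let $W(E)$ denote the weakly compact operators on a Banach space $E$. Following Astala and Tylli [AT], we say that $E$ has the *weakly compact approximation property* (W.A.P.) *with constant* $C$ if, given a weakly compact $D\subset E$ and $\varepsilon>0$, one can find $V\in W(E)$ with
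$$
\|V\|\le C\quad\text{and}\quad \sup_{x\in D}\|x-Vx\|<\varepsilon. \tag{1.1}
$$
The property arose in the comparison of measures of weak non-compactness. It is trivial for reflexive spaces, but Argyros and Tolias [ArT, Prop. 14.10] showed that it can fail for quasi-reflexive ones.

The main positive result of Odell and Tylli [OT, Thm. 4.4] is that the James-type space $J(h_j)$ of Bellenot, Haydon and Odell [BHO] has the W.A.P. whenever $(h_j)$ is a normalized basis of a reflexive space. They also treat $J$ and $J^*$ by separate arguments [OT, Thms. 2.2 and 3.3], and they show that $JT$ fails the property [OT, Thm. 6.5]. Further examples were found by Saksman and Tylli [ST] and by Bu [Bu]. We know of no other proofs of the theorems just quoted from [OT].

In section 2 we prove the theorem on $J(h_j)$. The form of the approximating operator, and the way its weak compactness is tested, come from [OT]. The saving lies in choosing the operator and bounding it.

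The proof in [OT] makes a convex combination of the *norms of blocks* of $x$ uniformly small on $D$. This takes a perturbation argument, an unconditionality lemma, Pták's combinatorial lemma and the absence of $c_0$. It is enough, however, to make a convex combination of the *coordinates* of $x$ small, and this is immediate from Mazur's theorem. A direct estimate then replaces the preliminary passage to an unconditional, right dominant basis. We also include a short proof of the description of $J(h_j)^{**}$, which [OT] takes from [BHO], so that only textbook facts are assumed.

In section 3 we exchange the roles of vectors and functionals and obtain the W.A.P. for all the duals $J(h_j)^*$. No computation with the dual norm is required. This contains the theorem on $J^*$, and it answers the questions in [OT, Remark 4.6 and Problem 6.17.(i)].

Section 4 deals with $JT$. We keep the idea from [OT] of turning right between two convex blocks whose images nearly cancel. A simpler weakly compact set reduces the norm estimate to an alternation of signs.

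Scalars are real, and [LT] is our reference for bases. Results of [OT] are numbered as in the arXiv version.

## 2. The spaces $J(h_j)$ have the W.A.P.

Fix a normalized Schauder basis $(h_j)$, not necessarily unconditional, of a reflexive space $E$. Then $X=J(h_j)$ is the Banach space of null sequences $x=(x(n))$ for which
$$
\|x\|=\sup\Big\|\sum_{i=1}^r\big(x(p_i)-x(q_i)\big)h_{p_i}\Big\| \tag{2.1}
$$
is finite. The supremum runs over all *admissible systems* $p_1<q_1<\dots<p_r<q_r$ in $\mathbf N$.

Let $(e_n)$ be the unit vectors and $(e_n^*)$ the coordinate functionals. Write $\mathbf 1_I$ for the indicator of $I\subset\mathbf N$, and put $f_n=\mathbf 1_{[1,n]}$ and $\mathbf 1=(1,1,\dots)$. Directly from (2.1),
$$
|x(n)|\le\|x\|,\qquad \|f_n\|=1,\qquad \|\mathbf 1_I\|\le2\ \text{ for finite intervals } I. \tag{2.2}
$$
The following background fact is due to [BHO]. It is proved at the end of the section.

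**Proposition 2.1.** *$(e_n)$ is a shrinking basis of $X$, and $X^{**}=X\oplus[\mathbf 1]$, where $\mathbf 1=w^*\text{-}\lim_n f_n$.*

Consequently a bounded operator $V$ on $X$ is weakly compact as soon as $V^{**}\mathbf 1\in X$. We need two lemmas, the first of which is classical.

**Lemma 2.2.** *Let $D$ be a weakly compact subset of a Banach space $Z$, and let $(z_m^*)\subset Z^*$ be $w^*$-null. For all $n\in\mathbf N$ and $\delta>0$ there is $z^*\in\operatorname{co}\{z_m^*:m\ge n\}$ with $\sup_{z\in D}|z^*(z)|<\delta$.*

*Proof.* Give $D$ the weak topology. The restrictions $z_m^*|_D$ form a bounded, pointwise null sequence in $C(D)$. By dominated convergence this sequence is weakly null. Apply Mazur's theorem. $\square$

**Lemma 2.3.** *Let $I_1<I_2<\dots$ be a partition of $\mathbf N$ into non-empty finite intervals, and let $m_j\in I_{j+1}$ for $j\in\mathbf N$. Then, with the sum taken coordinatewise,*
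$$
\Big\|\sum_{j=1}^\infty x(m_j)\mathbf 1_{I_j}\Big\|\le 6\|x\|,\qquad x\in X.
$$

*Proof.* The sequence on the left is $x\circ\sigma$, where $\sigma=m_j$ on $I_j$. Test it on an admissible system $(p_i,q_i)$. A pair lying within one interval contributes nothing, so we may assume that there are no such pairs. If $q_i\in I_k$, then $\sigma(q_i)\in I_{k+1}$, whereas the next two pairs force $p_{i+3}$ to lie beyond $I_{k+1}$. Hence
$$
p_i<\sigma(p_i)<\sigma(q_i)<p_{i+3}
$$
whenever these terms are defined. Thus, as $i$ runs through a residue class mod $3$, both $(p_i,\sigma(q_i))$ and $(p_i,\sigma(p_i))$ are admissible systems. Since
$$
x(\sigma(p_i))-x(\sigma(q_i))=\big[x(p_i)-x(\sigma(q_i))\big]-\big[x(p_i)-x(\sigma(p_i))\big],
$$
the sum in (2.1) for $x\circ\sigma$ splits into six sums, each of norm at most $\|x\|$. $\square$

**Theorem 2.4.** *For every normalized Schauder basis $(h_j)$ of a reflexive space, $J(h_j)$ has the W.A.P. with constant $7$.*

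*Proof.* Let $D\subset X$ be weakly compact and $\varepsilon>0$. The sequence $(e_m^*)$ is $w^*$-null. Starting from $I_1=\{1\}$, repeated use of Lemma 2.2 gives a partition $I_1<I_2<\dots$ of $\mathbf N$ into finite intervals, and convex combinations
$$
\varphi_j=\sum_{m\in I_{j+1}}\lambda_me_m^*\quad\text{with}\quad \sup_{x\in D}|\varphi_j(x)|<2^{-j-2}\varepsilon,\qquad j\in\mathbf N.
$$
Define, coordinatewise,
$$
Ax=\sum_{j=1}^\infty\varphi_j(x)\mathbf 1_{I_j},\qquad Vx=x-Ax. \tag{2.3}
$$

*Claim 1. $\|V\|\le7$.* If $x$ is supported in $I_1\cup\dots\cup I_{k+1}$, then
$$
Ax=\sum_{m_1\in I_2}\cdots\sum_{m_k\in I_{k+1}}\lambda_{m_1}\cdots\lambda_{m_k}\Big(\sum_{j=1}^kx(m_j)\mathbf 1_{I_j}\Big).
$$
This is a convex combination of vectors covered by Lemma 2.3, so $\|Ax\|\le6\|x\|$. Hence $A$ extends by density to an operator on $X$ of norm at most $6$. The extension is given by (2.3), since the coordinate functionals are continuous.

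*Claim 2. $\|x-Vx\|\le\varepsilon/2$ for $x\in D$.* Indeed, (2.2) gives $\|Ax\|\le2\sum_j|\varphi_j(x)|\le\varepsilon/2$.

*Claim 3. $V\in W(X)$.* For fixed $j$ and large $n$ we have $\varphi_j(f_n)=1$, so that $Vf_n$ vanishes on $I_j$. Thus every coordinate of $V^{**}\mathbf 1=w^*\text{-}\lim_nVf_n$ is zero. By Proposition 2.1, $V^{**}\mathbf 1=0$ and $V$ is weakly compact. $\square$

*Remark 2.5.* James' space $J$ is usually given the square variation norm
$$
\|x\|_J=\sup_{p_1<\dots<p_{r+1}}\Big(\sum_{i=1}^r|x(p_{i+1})-x(p_i)|^2\Big)^{1/2}.
$$
This norm is equivalent to (2.1) for the unit vector basis of $\ell^2$, and it satisfies (2.2). Here Lemma 2.3 holds trivially with constant $1$, because $\sigma$ is non-decreasing. So $J$ has the W.A.P. with constant $2$. The constant obtained in [OT] is $3$.

We now supply the proof of the background fact.

*Proof of Proposition 2.1.* Since $E$ is reflexive, $(h_j)$ is boundedly complete and shrinking [LT, 1.b.5]. Let $P_nx=x\mathbf 1_{[1,n]}$.

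*Step 1.* Let $x$ be any sequence for which the supremum (2.1) is finite, and let $v_n(x)$ be the same supremum restricted to $p_1>n$. Then $v_n(x)\to0$. Otherwise we could concatenate admissible systems to get a divergent series $\sum_i(x(p_i)-x(q_i))h_{p_i}$ with bounded partial sums, contrary to bounded completeness.

In particular $x$ is a convergent sequence, so that $x\in X\oplus[\mathbf 1]$. If $x\in X$, then $\|x-P_nx\|\le2v_n(x)$. Indeed, at most one pair of a system has $p_i\le n<q_i$, and its contribution has norm $|x(q_i)|\le v_n(x)$. Hence $(e_n)$ is a basis of $X$.

*Step 2.* List a set $M\subset\mathbf N$ as $p_1<q_1<p_2<\dots$. If $M$ is finite of odd size, let the last $q_i$ be $\infty$ and put $x(\infty)=0$. For finitely supported $x$ set
$$
T_Mx=\sum_i\big(x(p_i)-x(q_i)\big)h_{p_i}.
$$
Then $\|x\|=\sup_M\|T_Mx\|$. If $x=P_nx$, then $T_Mx$ depends only on $M\cap[1,n]$. Therefore $\tilde x(M,h^*)=h^*(T_Mx)$ is continuous on the compact space $K=\{0,1\}^{\mathbf N}\times(B_{E^*},w^*)$, and $x\mapsto\tilde x$ extends to an isometry of $X$ into $C(K)$.

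Let $(x_k)$ be a bounded block sequence of $(e_n)$. For each $M$ the sequence $(T_Mx_k)_k$ is bounded and coordinatewise null in $E$. It is thus weakly null, as $(h_j)$ is shrinking. So $\tilde x_k\to0$ pointwise on $K$, and $(x_k)$ is weakly null by dominated convergence. Hence $(e_n)$ is shrinking.

By [LT, 1.b.2], $X^{**}$ is now identified with the sequences $x$ satisfying $\sup_n\|P_nx\|<\infty$. By Step 1 and (2.2) these are exactly the elements of $X\oplus[\mathbf 1]$. Finally, $(f_n)$ is bounded and converges coordinatewise to $\mathbf 1$, so it converges to $\mathbf 1$ in the $w^*$-topology. $\square$

## 3. The duals $J(h_j)^*$ have the W.A.P.

We keep the notation $X=J(h_j)$. In section 2 we averaged over the points $m_j$ of Lemma 2.3. We now fix these points and average over the endpoints of the intervals.

**Theorem 3.1.** *Let $D\subset X^*$ be weakly compact and $\varepsilon>0$. There is $V\in W(X)$ with*
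$$
\|V\|\le8\quad\text{and}\quad\sup_{x^*\in D}\|x^*-V^*x^*\|<\varepsilon.
$$
*In particular, $J(h_j)^*$ has the W.A.P.*

*Proof.* The sequence $(f_n-\mathbf 1)$ is $w^*$-null in $X^{**}$. Lemma 2.2, applied in $Z=X^*$, gives integers $1=m_0<m_1<\dots$ and vectors
$$
u_j\in\operatorname{co}\{f_n:m_{j-1}\le n<m_j\}\quad\text{with}\quad\sup_{x^*\in D}|\langle u_j-\mathbf 1,x^*\rangle|<2^{-j-2}\varepsilon,\qquad j\in\mathbf N.
$$
For finitely supported $x$ put
$$
Ax=\sum_{j\ge2}x(m_j)(u_j-u_{j-1}),\qquad Vx=x-Ax.
$$

*Claim 1. $\|V\|\le8$.* Put $n_0=0$ and $f_0=0$. For any choice of $n_j\in[m_{j-1},m_j)$, $j\in\mathbf N$, the intervals $I_j=(n_{j-1},n_j]$ partition $\mathbf N$, and $m_j\in I_{j+1}$. By Lemma 2.3,
$$
\Big\|\sum_{j\ge1}x(m_j)(f_{n_j}-f_{n_{j-1}})\Big\|\le6\|x\|.
$$
Only finitely many $n_j$ matter here. Averaging over each of them with the weights of $u_j$ gives $\|x(m_1)u_1+Ax\|\le6\|x\|$. By (2.2) we get $\|Ax\|\le7\|x\|$, so $V$ extends to $X$ with $\|V\|\le8$.

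*Claim 2. $\|x^*-V^*x^*\|\le\varepsilon/2$ for $x^*\in D$.* For finitely supported $x$ with $\|x\|\le1$ we have
$$
|x^*(Ax)|\le\sum_{j\ge2}|x^*(u_j-u_{j-1})|\le2\sum_{j\ge1}|\langle u_j-\mathbf 1,x^*\rangle|\le\varepsilon/2.
$$

*Claim 3. $V\in W(X)$.* The sum defining $Af_{m_k}$ telescopes, and $Vf_{m_k}=f_{m_k}-u_k+u_1$. Both $(f_{m_k})$ and $(u_k)$ are $w^*$-convergent to $\mathbf 1$, so $V^{**}\mathbf 1=u_1\in X$. Thus $V$ is weakly compact, and so is $V^*$ by Gantmacher's theorem. $\square$

*Remarks 3.2.* (i) For the square variation norm, $6$ may again be replaced by $1$. Hence $J^*$ has the W.A.P. with constant $3$. The constant obtained in [OT] is $7$.

(ii) Let $U:X\to Z$ be weakly compact, and apply Theorem 3.1 to $D=\overline{U^*B_{Z^*}}$. We get $V\in W(X)$ with $\|V\|\le8$ and $\|U-UV\|<\varepsilon$. This is the *inner W.A.P.* of [OT, section 5], which therefore holds for $J$ and for every $J(h_j)$.

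(iii) Index the operators of Theorems 2.4 and 3.1 by the pairs $(D,\varepsilon)$. The resulting nets are bounded left and right approximate identities of $W(X)$, respectively. The adjoints of the second net form a bounded left approximate identity of $W(X^*)$. For $X=J$ the left-hand statements are due to [OT], and the right-hand one to Loy and Willis [LW, Cor. 2.4].

## 4. $JT$ fails the W.A.P.

Let $\mathcal T$ be the tree of finite words in $0$ and $1$, ordered by extension. A *segment* is a set $S=\{\gamma:\alpha\le\gamma\le\beta\}$, and we put $S^*(x)=\sum_{\gamma\in S}x(\gamma)$. James' tree space $JT$ [J] consists of the functions $x:\mathcal T\to\mathbf R$ for which
$$
\|x\|=\sup\Big(\sum_{i=1}^rS_i^*(x)^2\Big)^{1/2}<\infty,
$$
the supremum being over finite families of disjoint segments. Let $(f_\alpha)$ be the unit vectors. As in [OT], let $\mathcal T_n$ be the set of words with at most $n$ ones, and put $X_n=[f_\alpha:\alpha\in\mathcal T_n]$.

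Let $\mathcal N$ consist of the words that end in $1$ and in which the number of ones does not exceed the position of the first one. Put
$$
D=\{f_\alpha:\alpha\in\mathcal N\}\cup\{0\}.
$$

**Lemma 4.1.** *$D$ is weakly compact.*

*Proof.* The members of a chain in $\mathcal N$ have their first one in the same position, and they have different numbers of ones. So all chains in $\mathcal N$ are finite. By Ramsey's theorem every infinite subset of $\mathcal N$ contains an infinite antichain. A segment meets an antichain at most once, so the corresponding vectors $f_\alpha$ are isometrically the unit vector basis of $\ell^2$, and they are weakly null. Apply the Eberlein–Šmulian theorem. $\square$

**Theorem 4.2.** *(i) Let $V:X_n\to JT$ be weakly compact, and suppose that $\|x-Vx\|\le\theta$ for $x\in D\cap X_n$. Then $\|V\|\ge(1-\theta)\sqrt{n/3}$.*

*(ii) Every $V\in W(JT)$ satisfies $\sup_{x\in D}\|x-Vx\|\ge1$. Thus $JT$ fails the W.A.P., even if the bound on $\|V\|$ is dropped from (1.1).*

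*Proof.* Part (ii) follows by applying (i) to $V|_{X_n}$ and letting $n\to\infty$.

To prove (i), fix $\varepsilon>0$ and let $\beta_0=0^n$, the word of $n$ zeros. Suppose that $1\le j\le n$ and that $\beta_{j-1}$ has been chosen with $j-1$ ones. The sequence $(Vf_{\beta_{j-1}0^k})_{k\ge1}$ has a weak cluster point. By Mazur's theorem this point lies in the norm closed convex hull of every tail. Hence there are $k_j\in\mathbf N$ and
$$
g_j\in\operatorname{co}\{f_{\beta_{j-1}0^k}:1\le k\le k_j\},\qquad g_j'\in\operatorname{co}\{f_{\beta_{j-1}0^k}:k>k_j\}
$$
with $\|Vg_j-Vg_j'\|<\varepsilon$. Put $\beta_j=\beta_{j-1}0^{k_j}1$, and note that $\beta_j\in\mathcal N\cap\mathcal T_n$. After $n$ steps, set
$$
x=\sum_{j=1}^n(f_{\beta_j}-g_j+g_j')\in X_n.
$$

*Claim 1. $\|Vx\|\ge n(1-\theta-\varepsilon)$.* The vector $Vx$ is within $n(\theta+\varepsilon)$ of $\sum_{j=1}^nf_{\beta_j}$. The latter has norm $n$, since the nodes $\beta_j$ lie on one segment.

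*Claim 2. $\|x\|\le\sqrt{3n}$.* The vector $x$ is a convex combination of vectors
$$
y=\sum_{j=1}^n(f_{\beta_j}-f_{\gamma_j}+f_{\gamma_j'}),\qquad\gamma_j\in\operatorname{supp}g_j,\quad\gamma_j'\in\operatorname{supp}g_j'.
$$
Here $\gamma_j'$ extends $\gamma_j$ and is incomparable with $\beta_j$. So a branch of $\mathcal T$ meets the support of $y$ in an initial part of one of the chains
$$
\gamma_1<\beta_1<\dots<\gamma_n<\beta_n\qquad\text{or}\qquad\gamma_1<\beta_1<\dots<\beta_{j-1}<\gamma_j<\gamma_j'.
$$
Along each of these chains the values of $y$ alternate between $-1$ and $1$. Hence $|S^*(y)|\le1$ for every segment $S$. At most $3n$ disjoint segments meet the support of $y$, so $\|y\|\le\sqrt{3n}$.

The two claims give $\|V\|\ge(1-\theta-\varepsilon)\sqrt{n/3}$, and $\varepsilon$ was arbitrary. $\square$

For completeness we deduce the two remaining assertions of [OT, Thm. 6.5], using the decomposition of $X_n$ given there.

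**Corollary 4.3.** *(i) $X_n$ has the W.A.P. with constant $2\sqrt{n+1}\le3\sqrt n$.*

*(ii) The $\ell^2$-sum $Y=\ell^2(X_n)$ fails the W.A.P., and $Y^{**}/Y$ is isometric to $\ell^2$.*

*Proof.* (i) Partition $\mathcal T_n$ into the rays $B_1,B_2,\dots$ of the form $\{\alpha0^k:k\ge0\}$, where $\alpha$ is empty or ends in $1$. Each ray spans an isometric copy of $J$, via $f_{\alpha0^k}\mapsto f_{k+1}$. A segment meets at most $n+1$ of the rays, so the Cauchy–Schwarz inequality gives
$$
\sum_i\|x|_{B_i}\|^2\le\|x\|^2\le(n+1)\sum_i\|x|_{B_i}\|^2,\qquad x\in X_n. \tag{4.1}
$$
Let $K\subset X_n$ be weakly compact and $\varepsilon>0$. By Remark 2.5 there is a weakly compact $V_i$ on the $i$-th copy of $J$, of norm at most $2$, which is within $2^{-i-1}\varepsilon$ of the identity on $\{x|_{B_i}:x\in K\}$. Then $V=\bigoplus_iV_i$ satisfies (1.1) for $K$ with $C=2\sqrt{n+1}$. It is weakly compact, because $V^{**}=\bigoplus_iV_i^{**}$ maps $\ell^2(J^{**})$ into $\ell^2(J)$.

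(ii) Each $X_n$ is $1$-complemented in $Y$. If $Y$ had the W.A.P., then all the $X_n$ would have it with the same constant, contrary to Theorem 4.2.(i).

By (4.1), $X_n^{**}/X_n$ is isomorphic to $\ell^2(J^{**}/J)=\ell^2$. Restriction to $\mathcal T_n$ is a norm-one projection of $JT$ onto $X_n$, so this quotient embeds isometrically into $JT^{**}/JT$. The latter is isometric to a Hilbert space by [LS, Thm. 1]. Hence $Y^{**}/Y=\ell^2(X_n^{**}/X_n)=\ell^2$ isometrically. $\square$

*Remark 4.4.* In each of the three main proofs, a bound valid for every selection of indices was passed to convex blocks. This device is standard; compare the domination of convex blocks by a spreading basis in [AMS, section 2].
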